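\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\begin{center}
{\Large\bf The Lie algebra of Yangian transition operators and its applications to the multi-spin system in an external magnetic field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\medskip
Yangian $Y(sl(2))$ is studied for any number of spins of arbitrary magnitudes in a time-dependent magnetic field. It is proved that, in every finite-dimensional irreducible representation other than a single spin, the six generators and their repeated commutators span the full orthogonal Lie algebra (integer total spin) or the full symplectic Lie algebra (half-integer total spin). This determines all the transitions that the generators can produce, and the largest probability of each. Transition operators between states with Berry phase factor follow, together with an exact criterion for one static Yangian coupling to make a Nuclear Magnetic Resonance (NMR) system completely controllable.

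\medskip
\noindent{\sl PACS:} 02.20.-a, 03.65.-w

\section*{1. Introduction}

Yangians originate in Drinfeld's work on rational solutions of the Yang--Baxter equation \cite{Dr}. They occur as symmetries of the Haldane--Shastry model \cite{HS} and the Hubbard model \cite{UK}, and the finite-dimensional irreducible representations of $Y(sl(2))$ have been classified \cite{Ta,CP}. In quantum mechanics the generators $\{I,J\}$ also serve as transition operators, since $J$ can change the total spin $I$.

Jin, Xue and Xie \cite{JXX} showed that time-dependent generators connect the singlet and the triplet of two spins $1/2$ in a varying magnetic field, and applied this to Berry phase and NMR states. For the same two spins, a reduction to $so(4)$ at special parameters was found in \cite{TYZH,BGXZ}, and singlet--triplet oscillations driven by a Yangian term in the Hamiltonian were computed in \cite{BGXZ}. Shift operators for another two-spin model appear in \cite{WXSD}. In \cite{PBG}, $J$ is treated as a Dzyaloshinskii--Moriya interaction in clusters of three and four spins.

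For a general spin system, the irreducibility criterion of \cite{Ta,CP} and Burnside's theorem tell us when every operator is a polynomial in $I$ and $J$. However, the evolutions produced by given Hamiltonians are governed by their commutators, and irreducibility does not determine these. A single large spin, for example, is irreducible and can only be rotated. So one must ask which Lie algebra $I$ and $J$ generate. Questions of this kind have been answered for spin-$1/2$ networks with distinct gyromagnetic ratios \cite{AD} and for separately switchable two-spin Pauli interactions \cite{WKKB}. With only global controls, hidden obstructions can occur \cite{GMGZ}. We know of no answer for the Yangian beyond two spins $1/2$.

This paper gives the answer for all finite-dimensional irreducible representations. We first describe the realization and an invariant bilinear form, and prove that this form is the only constraint on the Lie algebra (Theorem 1). Next we find all transitions in a time-dependent field (Theorem 2). The last two applications concern Berry phase states and the controllability of NMR (Theorem 3).

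\section*{2. Realization of $Y(sl(2))$ and its invariant form for the multi-spin system}

We put $\hbar=1$ and $A_\pm=A_1\pm iA_2$. For a complex number $c\neq0$, the relations of $Y(sl(2))$ are
\begin{align}
&[I_\alpha,I_\beta]=i\epsilon_{\alpha\beta\nu}I_\nu,\qquad
 [I_\alpha,J_\beta]=i\epsilon_{\alpha\beta\nu}J_\nu,\label{lin}\\
&[J_\pm,[J_3,J_\pm]]=c^2I_\pm(J_\pm I_3-I_\pm J_3),\label{cub1}\\
&[J_3,[J_+,J_-]]=c^2I_3(I_+J_--J_+I_-).\label{cub2}
\end{align}
Take spins $S^1,\dots,S^N$ of magnitudes $s_k\geq1/2$. Their state space $V$ has dimension $d=\prod_k(2s_k+1)$, and the largest total spin is $S=\sum_ks_k$. The coproduct gives the standard realization \cite{Dr,CP}
\begin{equation}\label{real}
I=\sum_kS^k,\qquad J=\sum_ku_kS^k+ic\sum_{k<l}S^k\times S^l,
\end{equation}
with arbitrary complex $u_k$. In components,
\begin{equation}\label{comp}
\begin{split}
J_\pm&=\sum_ku_kS^k_\pm\pm c\sum_{k<l}(S^k_\pm S^l_3-S^k_3S^l_\pm),\\
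J_3&=\sum_ku_kS^k_3+\frac c2\sum_{k<l}(S^k_-S^l_+-S^k_+S^l_-).
\end{split}
\end{equation}
The realization of \cite{JXX} is the case $N=2$, $s_1=s_2=1/2$, $u_1=-u_2=\mu$, $c=h/2$.

We use the following theorem \cite{Ta,CP}. The realization (\ref{real}) is irreducible if and only if, for all $k<l$,
\begin{equation}\label{irr}
u_k-u_l\neq\pm cj\qquad(j=|s_k-s_l|+1,\dots,s_k+s_l).
\end{equation}
Moreover, every nontrivial finite-dimensional irreducible representation is equivalent to one of these. For $N=1$ the generators span only $sl(2)$. From now on we assume $N\geq2$ and Eq.(\ref{irr}).

We speak of the {\it Hermitian case} when the $u_k$ are real and $c$ is imaginary. Then all $J_\alpha$ are Hermitian, and Eq.(\ref{irr}) holds automatically.

It is known that these representations are self-dual up to a shift of $J$ by a multiple of $I$. We need the corresponding bilinear form, which can be built from the $R$-matrix of \cite{KRS}. The generator of a pair of spins is
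\[
u_kS^k+u_lS^l+icS^k\times S^l
=u_l(S^k+S^l)+(u_k-u_l)S^k+\frac c2[(S^k+S^l)^2,S^k].
\]
Its matrix elements from pair spin $j-1$ to $j$ are those of $S^k$ multiplied by $u_k-u_l+cj$. From $j$ to $j-1$ the factor is $u_k-u_l-cj$. The other elements do not involve $c$. Let $R_{kl}$ act on pair spin $j$ as the number $r_j$, where
\begin{equation}\label{rj}
r_{s_k+s_l}=1,\qquad \frac{r_j}{r_{j-1}}=\frac{u_k-u_l-cj}{u_k-u_l+cj}.
\end{equation}
By Eq.(\ref{irr}), $R_{kl}$ is well defined and invertible. Conjugation by it reverses the sign of $c$ in the pair generator.

If $k$ and $l$ are neighbours in the ordering used in Eq.(\ref{real}), the remaining terms of $J$ contain these two spins only through $S^k+S^l$. Conjugation by $R_{kl}$ then just interchanges $k$ and $l$ in that ordering. Reversing the whole ordering by such steps, we obtain an invertible $R$ with
\[
RI=IR,\qquad RJ(c)=J(-c)R.
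\]
Let $\mathcal T$ be the antiunitary time reversal, $\mathcal TS^k\mathcal T^{-1}=-S^k$. Define the nondegenerate bilinear form
\begin{equation}\label{form}
(y,z)=\langle\mathcal Ty|Rz\rangle .
\end{equation}
Transposition with respect to $\langle\mathcal Ty|z\rangle$ sends $S^k$ to $-S^k$, and so sends $J(c)$ to $-J(-c)$. Therefore
\begin{equation}\label{inv}
(Ay,z)+(y,Az)=0\qquad(y,z\in V)
\end{equation}
for $A=I_\alpha$ and $A=J_\alpha$.

Let $V_m$ be the eigenspace $I_3=m$. By Eq.(\ref{inv}), the form pairs $V_m$ only with $V_{-m}$, and it does not pair different total spins. By Schur's lemma, $(z,y)=\eta\,(y,z)$ for a constant $\eta$. Restricting to the unique multiplet of spin $S$, on which the form is nondegenerate and rotation invariant, we find
\[
\eta=(-1)^{2S}.
\]

\section*{3. The Lie algebra of the transition operators}

Let $\g$ be the complex span of the $I_\alpha$, the $J_\alpha$ and all their repeated commutators.

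\medskip
\noindent{\bf Theorem 1.} {\it Let $N\geq2$ and $c\neq0$, and let Eq.(\ref{irr}) hold. Then $\g$ consists of all operators $A$ that obey Eq.(\ref{inv}). Thus}
\[
\g=\begin{cases}
so(d,\mathbb C),\ \text{of dimension } d(d-1)/2,& S\ \text{integer},\\
sp(d,\mathbb C),\ \text{of dimension } d(d+1)/2,& S\ \text{half-integer}.
\end{cases}
\]

The hypotheses cannot be dropped. If Eq.(\ref{irr}) fails there is an invariant subspace, and if $c=0$ then $\dim\g\leq3N$.

The idea of the proof is that Eq.(\ref{cub1}) yields, in closed form, commutators that raise $I_3$ by almost $2S$. Such operators have very small rank. From them we extract an operator that acts only on the two fully polarized states, and its presence forces $\g$ to be as large as possible.

\subsection*{3.1. Preparations}

A common shift of the $u_k$ adds a multiple of $I$ to $J$. It changes neither $\g$ nor the form, so we assume $\sum_ks_ku_k=0$. Let $v$ be the normalized state with all spins up, and put $e=I_-v$ and $w=J_-v$. Eqs.(\ref{lin}) and (\ref{comp}) give $J_3v=0$ and
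\begin{equation}\label{top}
I_+e=2Sv,\quad I_+w=0,\quad J_+e=0,\quad J_3e=-w,\quad J_+w=\kappa v .
\end{equation}
With $\delta_k=\sum_{l<k}s_l-\sum_{l>k}s_l$, one has explicitly
\begin{equation}\label{kappa}
w=\sum_k(u_k+c\delta_k)S^k_-v,\qquad \kappa=2\sum_ks_k(u_k^2-c^2\delta_k^2).
\end{equation}
If $w$ vanished we would have $u_1-u_2=c(s_1+s_2)$, which is excluded. So $w$ is the highest state of a multiplet of spin $S-1$. For complex parameters $\kappa$ may be zero.

\medskip
\noindent{\bf Lemma.} {\it No eigenvector of $J_3$ in $V_{S-1}$ is annihilated by $I_+$. Consequently every eigenspace of $J_3$ in $V_{S-1}$ is one-dimensional.}

\medskip
\noindent{\it Proof.} For $y=\sum_ky_kS^k_-v$, the equations $I_+y=0$ and $J_3y=\lambda y$ read
\[
\sum_ks_ky_k=0,\qquad -u_ky_k+c\sum_{l>k}s_ly_l-c\sum_{l<k}s_ly_l=\lambda y_k .
\]
Let $p$ and $q$ be the first and last indices with $y_k\neq0$. The first equation forces $p<q$. The second then gives $\lambda=-u_p-cs_p$ and $\lambda=-u_q+cs_q$. Hence $u_q-u_p=c(s_p+s_q)$, contrary to Eq.(\ref{irr}). So $I_+$ maps each eigenspace injectively into the line $V_S$. \hfill$\Box$

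\medskip
Next we introduce
\[
W=J_+I_3-I_+J_3=\tfrac12[I^2,J_+],\qquad Z=I_+[J_3,J_+]-J_+^2 .
\]
From Eq.(\ref{lin}) we have $[I_+,J_+]=[I_+,W]=0$ and $[J_+,W]=Z$. From Eq.(\ref{cub1}) we have $[J_+,[J_+,J_3]]=-c^2I_+W$ and $[J_+,Z]=c^2I_+^2W$. Writing $\ad J_+=[J_+,\,\cdot\,]$, we obtain by induction, for $n\geq1$,
\begin{equation}\label{key}
(\ad J_+)^{2n}J_3=-c^{2n}I_+^{2n-1}W,\qquad
(\ad J_+)^{2n+1}J_3=-c^{2n}I_+^{2n-1}Z .
\end{equation}
In particular, $I_+^{\,r}W\in\g$ for every odd $r\geq 1$.

The rotation $\sigma=e^{-i\pi I_2}$ preserves the form, and $\sigma\g\sigma^{-1}=\g$. We write $\bar y=\sigma y$. Since $\sigma J_-\sigma^{-1}=-J_+$ and $\sigma J_3\sigma^{-1}=-J_3$,
\begin{equation}\label{bottom}
J_3\bar v=0,\quad J_+\bar v=-\bar w,\quad W\bar v=S\bar w,\quad I_+^{2S-2}\bar w=(2S-2)!\,w .
\end{equation}
The numbers $(v,\bar v)$ and $(e,\bar e)$ are nonzero, because the form is nondegenerate on the multiplet of spin $S$.

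The operators that obey Eq.(\ref{inv}) are spanned by the operators $y\circ z$, defined by
\[
(y\circ z)\,x=(z,x)\,y-\eta\,(y,x)\,z .
\]
They satisfy
\begin{equation}\label{rule}
z\circ y=-\eta\,y\circ z,\qquad [A,y\circ z]=Ay\circ z+y\circ Az
\end{equation}
for every $A$ that obeys Eq.(\ref{inv}).

Let $\g_m$ be the part of $\g$ that raises $I_3$ by $m$. Then
\[
\g_{2S-1}=v\circ M,\qquad M=\{y\in V_{S-1}:\ v\circ y\in\g\}.
\]
Since $\g_0$ preserves the line of $v$, Eq.(\ref{rule}) shows that $M$ is invariant under $\g_0$, and in particular under $J_3$.

When $S=1$ there are two spins $1/2$. As $e$ and $w$ are linearly independent, so are the six generators. They fill $so(4,\mathbb C)$, and the theorem holds. In all other cases we first prove that $v\circ\bar v\in\g$.

\subsection*{3.2. Half-integer $S$}

Here $S\geq3/2$, so $I_+^{2S-2}W$ belongs to $\g_{2S-1}$. By Eq.(\ref{bottom}) it does not annihilate $\bar v$. Thus $M\neq0$, and $M$ contains an eigenvector $y$ of $J_3$. By the Lemma we may normalize $y$ so that $I_+y=v$. Then $\g$ contains $[I_+,v\circ y]=v\circ v$. It also contains the rotated operator $\bar v\circ\bar v$, and hence
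\[
[v\circ v,\bar v\circ\bar v]=4(v,\bar v)\,v\circ\bar v .
\]

\subsection*{3.3. Integer $S\geq2$}

{\it Step 1. The algebra $\g$ contains}
\begin{equation}\label{Q}
Q=S\,v\circ I_-w-(S-1)\,e\circ w .
\end{equation}
Write $V_{S-1}=\mathbb Ce\oplus V'$, where $V'$ has total spin $S-1$. The element $I_+^{2S-3}W$ of $\g_{2S-2}$ must have the form
\[
I_+^{2S-3}W=v\circ z+e\circ w'+F,
\]
with $z\in V_{S-2}$, $w'\in V'$, and $F$ in the span of $V'\circ V'$.

Apply both sides to $\bar v$. The right side gives $-(v,\bar v)z$. By Eq.(\ref{bottom}), the left side gives a nonzero multiple of $I_-w$. So $z=qI_-w$ with $q\neq0$.

Because $2W=[I^2,J_+]$, the left side has no matrix elements between equal total spins. The same is true of $v\circ z$ and $e\circ w'$, whereas $F$ has only such elements. Hence $F=0$.

Finally, the left side commutes with $I_+$, so $2(S-1)qw+2Sw'=0$. Therefore $I_+^{2S-3}W=(q/S)Q$.

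\medskip
\noindent{\it Step 2. $M\neq0$.}
Eq.(\ref{top}) gives $J_+I_-w=\kappa e+2J_3w$. Therefore
\[
[J_+,Q]=v\circ y,\qquad y=(2S-1)\kappa e+2SJ_3w .
\]
Since $I_+J_3w=-\kappa v$, we have $I_+y=4S(S-1)\kappa v$. If $y$ were zero, then $\kappa=0$ and so $J_3w=0$. Together with $I_+w=0$, this contradicts the Lemma.

\medskip
\noindent{\it Step 3. $M=V_{S-1}$.}
An irreducible complex Lie algebra of traceless matrices is semisimple, and its trace form is nondegenerate \cite{Hu}. This applies to $\g$. The trace form pairs $\g_{2S-1}=v\circ M$ with $\g_{1-2S}=\bar v\circ\sigma M$ according to
\[
{\rm tr}\,[(v\circ y')(\bar v\circ\bar y)]=-2(v,\bar v)(y',\bar y).
\]
It follows that
\[
V_{S-1}=M\oplus M',\qquad M'=\{y'\in V_{S-1}:\ (y',\sigma M)=0\}.
\]
The space $\sigma M$ is invariant under $\g_0$, so $M'$ is invariant too, by Eq.(\ref{inv}).

We claim that each nonzero summand contains $e$. In such a summand, choose $y$ with $J_3y=\lambda y$ and $I_+y=v$, as the Lemma allows. Then $J_+y=[J_3,I_+]y=-\lambda v$. By Eq.(\ref{cub2}), $\g_0$ contains
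\[
T=I_3(I_+J_--J_+I_-)=I_3(J_-I_+-I_-J_+).
\]
So our summand contains
\[
Ty=(S-1)(w+\lambda e)=-(S-1)(J_3-\lambda)e .
\]
The component of $e$ in the other summand is therefore annihilated by $J_3-\lambda$. By the Lemma it is a multiple of $y$, and so it is zero. This proves the claim.

The two summands cannot both contain $e$. Since $M\neq0$, we conclude that $M'=0$.

\medskip
\noindent{\it Step 4. $v\circ\bar v\in\g$.}
We now know that $v\circ V_{S-1}$ and $\bar v\circ V_{1-S}$ lie in $\g$. Hence $\g$ contains
\[
S\,[I_-,v\circ w]-Q=(2S-1)\,e\circ w .
\]
Choose $x\in V_{1-S}$ with $(w,x)=1$ and $(e,x)=0$. Then $\g$ contains $[e\circ w,\bar v\circ x]=\bar v\circ e$. As $\sigma^2=1$, it also contains $v\circ\bar e$. Now
\begin{align*}
[v\circ e,\bar v\circ\bar e]&=-(v,\bar v)\,e\circ\bar e-(e,\bar e)\,v\circ\bar v,\\
[v\circ\bar e,\bar v\circ e]&=+(v,\bar v)\,e\circ\bar e-(e,\bar e)\,v\circ\bar v .
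\end{align*}
Their sum is a nonzero multiple of $v\circ\bar v$.

\subsection*{3.4. End of the proof}

The last step is a special case of a known recognition theorem for the classical Lie algebras (see Chapter 1 of \cite{Ka}). We include the short argument.

Put $V^0=\bigoplus_{|m|<S}V_m$. The operator $P=v\circ\bar v/(\bar v,v)$ belongs to $\g$. It equals $1$ on $v$, $-1$ on $\bar v$, and $0$ on $V^0$. Decompose $\g$ into the eigenspaces $\g^{(n)}$ of $\ad P$. Those with $n\geq0$ preserve the line of $v$, and $\g^{(-1)}\subseteq\bar v\circ V^0$.

By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $V$ is spanned by $v$ and its images under products of elements with $n<0$. Taking the part with $P=0$, we get $V^0=\g^{(-1)}v$. For $z\in V^0$ we have $(\bar v\circ z)v=-(v,\bar v)z$. So $\g^{(-1)}$ is the whole of $\bar v\circ V^0$, and rotation by $\sigma$ gives $v\circ V^0\subseteq\g$.

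For $y,z\in V^0$,
\[
[v\circ y,\bar v\circ z]=-(\bar v,v)\,y\circ z+(y,z)\,\bar v\circ v ,
\]
so $y\circ z\in\g$. The remaining operators $v\circ v$ and $\bar v\circ\bar v$ vanish for integer $S$, and were obtained in Section 3.2 for half-integer $S$. Theorem 1 is proved. \hfill$\Box$

\section*{4. Transition operators for the multi-spin system in an external magnetic field}

For real exchange constants $g_{kl}$ and an arbitrary field ${\bf B}(t)$, consider
\begin{equation}\label{ham}
\mathcal H(t)=H_0-\gamma\,{\bf B}(t)\cdot I,\qquad H_0=-\sum_{k<l}g_{kl}\,S^k\cdot S^l .
\end{equation}
As in \cite{JXX}, we carry the generators and the states along with a family of unitary operators $U(t)$:
\[
\mathcal I(t)=U(t)IU^{-1}(t),\qquad \mathcal J(t)=U(t)JU^{-1}(t),\qquad \psi(t)=U(t)\psi .
\]
If $U(t)$ is the propagator of $\mathcal H(t)$, the states $\psi(t)$ are all the exact solutions of the Schr\"odinger equation. If $U(t)$ rotates the third axis onto ${\bf B}(t)$, they include the instantaneous eigenstates.

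In the Hermitian case, we call $\exp\{-i({\bf a}\cdot\mathcal I(t)+{\bf b}\cdot\mathcal J(t))\}$, with real ${\bf a}$ and ${\bf b}$, a {\it Yangian pulse} at time $t$. For a normalized state we put $C_\psi=|(\psi,\psi)|$. This is an analogue of the concurrence \cite{Wo}, with the spin flip modified by $R$.

\medskip
\noindent{\bf Theorem 2.} {\it Assume the hypotheses of Theorem 1, and let $\psi$ and $\phi$ be normalized states.

(a) There is an $L\in\g$ such that $\mathcal L(t)=U(t)LU^{-1}(t)$ satisfies $\mathcal L(t)\psi(t)=\phi(t)$ for all $t$, if and only if $S$ is a half-integer or $(\psi,\phi)=0$. Here $\mathcal L(t)$ is a combination of $\mathcal I(t)$, $\mathcal J(t)$ and their repeated commutators with constant coefficients.

(b) In the Hermitian case, the finite products of Yangian pulses at any time $t$ form the compact symplectic group $USp(d)$ for half-integer $S$, and the group $SO(d)$ for integer $S$. The largest probability with which such a product takes $\psi(t)$ to $\phi(t)$ is}
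\begin{equation}\label{prob}
p_{\max}=\begin{cases}
1,&S\ \text{half-integer},\\[1mm]
\frac12\Big[1+C_\psi C_\phi+\sqrt{(1-C_\psi^2)(1-C_\phi^2)}\,\Big],&S\ \text{integer}.
\end{cases}
\end{equation}

\noindent{\it Proof.} Conjugation by $U(t)$ reduces both parts to the case $U=1$.

(a) Choose $z$ with $(z,\psi)=1$, and put
\begin{equation}\label{L}
L=\phi\circ z-\tfrac12(\phi,\psi)\,z\circ z .
\end{equation}
By Theorem 1, $L\in\g$. Direct substitution gives $L\psi=\phi$ if $\eta=-1$ or if $(\phi,\psi)=0$. Conversely, for $\eta=1$, Eq.(\ref{inv}) gives $(\psi,L\psi)=0$ for every $L\in\g$.

(b) The real Lie algebra $\mathfrak k$ generated by $iI_\alpha$ and $iJ_\alpha$ consists of anti-Hermitian operators, and its complex span is $\g$. Hence $\mathfrak k=\g\cap u(d)$. The finite products of pulses form the connected group $G$ with Lie algebra $\mathfrak k$ \cite{JS}.

By Eq.(\ref{rj}), $R$ is now unitary. So $(y,z)=\langle\Theta y|z\rangle$, where $\Theta=R^\dagger\mathcal T$ is antiunitary. The symmetry of the form gives $\Theta^2=\eta$. By Theorem 1, $\mathfrak k$ consists of all anti-Hermitian operators that commute with $\Theta$.

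For $\eta=-1$ this gives $G=USp(d)$, which is transitive on the unit sphere. For $\eta=1$, $G$ is the rotation group of the real space of vectors fixed by $\Theta$. In that case, after a change of phase,
\[
\psi=x\cos\xi+iy\sin\xi,\qquad \cos2\xi=C_\psi,\qquad 0\leq\xi\leq\pi/4,
\]
with real orthonormal $x,y$. Write $\phi$ in the same way with $x',y',\xi'$.

The real $d\times2$ matrix formed by the real and imaginary parts of $\psi$ has singular values $\cos\xi$ and $\sin\xi$. Neither $G$ nor a phase factor changes them. Von Neumann's trace inequality therefore gives
\[
|\langle\phi|K\psi\rangle|\leq\cos\xi\cos\xi'+\sin\xi\sin\xi'\qquad(K\in G).
\]
Since $d\geq4$, some $K\in SO(d)$ takes $x,y$ to $x',y'$, and it attains the bound. Squaring gives Eq.(\ref{prob}). \hfill$\Box$

\medskip
Thus an odd number of spins $1/2$ can be steered from any state to any other by the six generators. For an even number, complete transfer is possible exactly when $C_\psi=C_\phi$.

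In the bi-spin system, the singlet has $C=1$ and $|\!\uparrow\uparrow\rangle$ has $C=0$. The non-unitary operator $\mathcal J_+$ maps the first state to a multiple of the second \cite{JXX}. By Eq.(\ref{prob}), however, Yangian pulses achieve this transition with probability at most $1/2$.

\section*{5. Transition operators between the multi-spin states with Berry phase factor}

Let the field have strength $B(t)>0$ and polar angles $\theta(t)$, $\varphi(t)$, and take
\[
U(t)=e^{-i\varphi I_3}e^{-i\theta I_2}e^{i\varphi I_3}.
\]
Then $\mathcal H(t)=U(t)[H_0-\gamma B(t)I_3]U^{-1}(t)$. Let $X_a$ be an orthonormal basis of eigenstates of $H_0$, with energy $E_a$, total spin $j_a$ and $I_3=m_a$, arranged in multiplets. Each multiplet evolves separately. Its adiabatic states are \cite{Be}
\begin{equation}\label{berry}
\psi_a(t)=e^{i\chi_a(t)}U(t)X_a,\qquad
\chi_a(t)=-E_at+m_a\gamma\int_0^tB\,dt'-m_a\Omega(t),
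\end{equation}
where $\Omega(t)=\int_0^t(1-\cos\theta)\dot\varphi\,dt'$. The last term of $\chi_a$ is the Berry phase.

Applying Eq.(\ref{L}) to $X_a$ and $X_b$, we obtain transition operators with
\begin{equation}\label{bt}
\mathcal L_{ba}(t)\,\psi_a(t)=e^{i[\chi_a(t)-\chi_b(t)]}\,\psi_b(t).
\end{equation}
For half-integer $S$ they exist for all $a$ and $b$. For integer $S$ they exist exactly when $(X_a,X_b)=0$, which is automatic if $j_a\neq j_b$ or $m_a+m_b\neq0$. The changes of $j$ and $m$ can be arbitrarily large.

For half-integer $S$, the reversal of all the spins is given by a single repeated commutator. Keep the normalization $\sum_ks_ku_k=0$. Eq.(\ref{bottom}) gives $Z\bar v=(J_+-I_+J_3)\bar w$. Using $[J_3,I_+^n]=nJ_+I_+^{n-1}$ and $I_+^{2S-1}\bar w=0$, we find
\[
I_+^{2S-2}Z\bar v=2S\,J_+I_+^{2S-2}\bar w=2S\,(2S-2)!\,\kappa\,v .
\]
Let $\psi_\uparrow$ and $\psi_\downarrow$ be the states (\ref{berry}) built on $v$ and $\bar v$. Eq.(\ref{key}) now yields
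\begin{equation}\label{flip}
\big[(\ad\mathcal J_+)^{2S}\mathcal J_3\big]\psi_\downarrow(t)
=-2S\,(2S-2)!\,c^{2S-1}\kappa\;e^{2iS[\Omega(t)-\gamma\int_0^tB\,dt']}\,\psi_\uparrow(t).
\end{equation}
This operator raises $m$ by $2S$, so it annihilates every other $\psi_a(t)$. The constant $\kappa$ is given by Eq.(\ref{kappa}), and $\kappa=\|w\|^2>0$ in the Hermitian case.

\section*{6. Transition operators and controllability for the states of NMR}

For the NMR field ${\bf B}(t)=(b\cos\omega_0t,-b\sin\omega_0t,B_3)$, the propagator of Eq.(\ref{ham}) is
\[
U(t)=e^{i\omega_0tI_3}\exp\{-it[H_0+(\omega_0-\gamma B_3)I_3-\gamma bI_1]\}.
\]
With this choice, Theorem 2 gives all the transitions between exact NMR states, on or off resonance.

The Hamiltonian (\ref{ham}) itself conserves $I^2$, so no uniform field can drive a transition between different total spins. We therefore add one static Yangian term, as was done for two spins $1/2$ in \cite{BGXZ}:
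\begin{equation}\label{nmr}
\mathcal H_Y(t)=H_0+J_3-\gamma\,{\bf B}(t)\cdot I .
\end{equation}
In the Hermitian case, $J_3$ consists of frequency shifts $u_k$ and a Dzyaloshinskii--Moriya coupling of the same strength for all pairs. We keep $B_3$ fixed. The only controls are $B_1(t)$ and $B_2(t)$, which are piecewise constant and may be subject to any positive bound on their amplitude.

\medskip
\noindent{\bf Theorem 3.} {\it Consider the Hermitian case with $N\geq2$ and $c\neq0$. If $\Theta H_0\Theta^{-1}=-H_0$, the propagators of Eq.(\ref{nmr}) attainable in finite time form the group $USp(d)$ or $SO(d)$ of Theorem 2. Otherwise they form the whole of $SU(d)$. The second alternative holds whenever}
\begin{equation}\label{suff}
\sum_{k<l}g_{kl}s_ks_l\neq0 .
\end{equation}

\noindent{\it Proof.} Let $\mathfrak l$ be the real Lie algebra generated by the allowed values of $i\mathcal H_Y$. If the connected group with Lie algebra $\mathfrak l$ is compact, it equals the attainable set \cite{JS}.

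Differences of allowed values give $iI_1$ and $iI_2$, and their commutator gives $iI_3$. So $i(H_0+J_3)\in\mathfrak l$. Since $H_0$ commutes with $I$, commutators with $iI_\alpha$ give all the $iJ_\alpha$. Thus $\mathfrak l$ is generated by $\mathfrak k$ and $iH_0$. If $\Theta H_0\Theta^{-1}=-H_0$, then $iH_0\in\mathfrak k$ and $\mathfrak l=\mathfrak k$.

Otherwise $H_0$ is a traceless operator outside $\g$. By Theorem 1, the $\g$-module $sl(d,\mathbb C)/\g$ is the space of traceless symmetric two-tensors of $so(d)$, or of traceless antisymmetric two-tensors of $sp(d)$. Both are irreducible for $d\geq4$. Hence $\g$ and $H_0$ generate $sl(d,\mathbb C)$, and $\mathfrak l=su(d)$.

Finally, $\Theta$ preserves the multiplet of spin $S$, on which $H_0$ is the real number $-\sum_{k<l}g_{kl}s_ks_l$. The relation $\Theta H_0\Theta^{-1}=-H_0$ forces this number to vanish. \hfill$\Box$

\medskip
Eq.(\ref{suff}) holds for every nonzero exchange whose constants have one sign, even for a single bond. The spins may have any magnitudes, and all the $u_k$ may vanish. In contrast with the criteria of \cite{AD}, no spin needs a gyromagnetic ratio different from the others.

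\section*{7. Conclusions}

We have determined the Lie algebra generated by $\{I,J\}$ in every nontrivial finite-dimensional irreducible representation of $Y(sl(2))$. It is $sl(2)$ for a single spin, and the full orthogonal or symplectic algebra in all other cases. The singlet--triplet transitions of \cite{JXX} belong to the smallest case, $so(4)$.

For any number of spins and any field, this gives an exact criterion for the existence of a transition operator and the optimal transition probability. It also shows when one static Yangian coupling makes NMR completely controllable. Since complex parameters are allowed, Theorem 1 applies equally to each irreducible Yangian multiplet of models such as the Haldane--Shastry chain.

Our results do not bound the number of pulses or the time that a transition needs. That question, and the corresponding problem for Yangians of higher rank, are left open.

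\end{document}
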